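\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cV}{\mathcal V}
\newcommand{\pa}{\partial}
\newcommand{\de}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Vanishing orders for sublinear equations without homogeneity]{On the vanishing orders for sublinear equations\\ without homogeneity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Soave and Tortone on the equation
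\[
-\Delta u=\lambda_+(u^+)^{p-1}-\lambda_-(u^-)^{q-1},
\]
with $1\le p<q<2$, $\lambda_+>0$ and $\lambda_-\ge0$: the classification of the vanishing orders of local minimizers, and the blow-up alternative for arbitrary solutions. We rescale at the radii which maximize a suitable quotient, so that the limit is a harmonic function with controlled growth both at the origin and at infinity. This removes the iteration of Taylor expansions, the semi-continuity of the vanishing order and the frequency lemma from the argument. The classification is obtained without any monotonicity formula.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the rate at which a weak solution of
\begin{equation}\label{eq}
-\Delta u=f(u):=\lambda_+(u^+)^{p-1}-\lambda_-(u^-)^{q-1}\quad\text{in }\Omega
\end{equation}
can vanish at a point of a domain $\Omega\subset\R^n$, $n\ge2$. Throughout,
\[
1\le p<q<2,\qquad \lambda_+>0,\qquad \lambda_-\ge0,
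\]
$u^\pm=\max\{\pm u,0\}$, and $(u^+)^0$ stands for $\chi_{\{u>0\}}$. The choice $\lambda_-=0$ gives
\begin{equation}\label{eq1}
-\Delta u=\lambda_+(u^+)^{p-1},
\end{equation}
which is invariant under the scaling $u\mapsto r^{-\gamma_p}u(r\,\cdot)$, where
\[
\gamma_p:=\frac{2}{2-p}.
\]
When $\lambda_->0$, equation \eqref{eq} has no such invariance.

For linear and superlinear equations, Caffarelli and Friedman \cite{CF} showed that a non-trivial solution is asymptotic to a homogeneous harmonic polynomial at each of its zeros. For $p=1$, equation \eqref{eq1} is the unstable obstacle problem, whose blow-ups were described by Monneau and Weiss \cite{MW}. Soave and Terracini \cite{SoTe} determined the possible vanishing orders in the homogeneous case $p=q$, $\lambda_\pm>0$, and their methods have recently been adapted to torsional partitions in \cite{FST}. The inhomogeneous equation \eqref{eq} was studied by Soave and Tortone \cite{SoTo}. Our aim is to prove their classification theorem and their blow-up theorem, in the full range of the parameters, by a more direct route.

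\subsection*{Main results and organization of the paper}
We first recall the terminology of \cite{SoTo}. Let
\[
F(t):=\frac{\lambda_+}{p}(t^+)^p+\frac{\lambda_-}{q}(t^-)^q,\qquad
J(u,\omega):=\int_\omega\Big(\frac12|\nabla u|^2-F(u)\Big)\de x .
\]

\begin{definition}
If $u$ solves \eqref{eq} and $u(x_0)=0$, we set
\[
h(r):=\Big(\frac1{r^{n-1}}\int_{\pa B_r(x_0)}u^2\de\sigma\Big)^{1/2},\qquad
\cV(u,x_0):=\sup\Big\{\beta>0:\ \limsup_{r\to0^+}\frac{h(r)}{r^\beta}<+\infty\Big\},
\]
and call $\cV(u,x_0)$ the \emph{vanishing order} of $u$ at $x_0$.
\end{definition}

\begin{definition}
A function $u\in H^1_\loc(\Omega)$ is a \emph{local minimizer} if, for some $\eps>0$, we have $J(u,\omega)\le J(u+\varphi,\omega)$ for all open sets $\omega\Subset\Omega$ and all $\varphi\in C^\infty_c(\omega)$ with $\|\varphi\|_{H^1}\le\eps$.
\end{definition}

In \cite{SoTo} the inequality is required for all small $\varphi\in H^1_0(\Omega)$, so the local minimizers considered there are included. Local minimizers solve \eqref{eq} (Lemma \ref{lem:EL}). We write $\beta_p$ for the largest integer strictly less than $\gamma_p$.

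\begin{theorem}[{\cite[Theorem 1.4]{SoTo}}]\label{thm:order}
If $u$ is a local minimizer and $u(x_0)=0$, then
\[
\cV(u,x_0)\in\{1,\dots,\beta_p\}\cup\{\gamma_p\}.
\]
\end{theorem}

The second theorem does not assume minimality. It involves the Weiss-type functional
\[
W(r):=\frac1{r^{n-2+2\gamma_p}}\int_{B_r(x_0)}\big(|\nabla u|^2-2F(u)\big)\de x-\frac{\gamma_p}{r^{n-1+2\gamma_p}}\int_{\pa B_r(x_0)}u^2\de\sigma ,
\]
denoted by $W_{\gamma_p,2}(u,x_0,r)$ in \cite{SoTo}, and the following notion.

\begin{definition}
A solution $u$ is \emph{$\gamma_p$-degenerate} at $x_0$ if $\liminf_{r\to0^+}r^{-\gamma_p}\sup_{B_r(x_0)}|u|=0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.6]{SoTo}}]\label{thm:blow}
Let $u\in H^1_\loc(\Omega)$ solve \eqref{eq}, with $u(x_0)=0$ and $\cV(u,x_0)\ge\gamma_p$. Then $W(0^+):=\lim_{r\to0^+}W(r)$ exists in $[-\infty,+\infty)$, and the following holds.
\begin{itemize}
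\item[(i)] Suppose that $\limsup_{r\to0^+}h(r)/r^{\gamma_p}<+\infty$. Then $W(0^+)$ is finite. Every sequence of radii tending to $0$ has a subsequence $r_k\searrow0$ along which
\[
\frac{u(x_0+r_kx)}{r_k^{\gamma_p}}\to\bar u\quad\text{in }C^{1,\alpha}_\loc(\R^n)\text{ for all }\alpha\in(0,1),
\]
and $\bar u$ is a $\gamma_p$-homogeneous solution of \eqref{eq1} in $\R^n$. For each such limit,
\[
W(0^+)\ge0\iff\bar u\equiv0\iff u\text{ is $\gamma_p$-degenerate at }x_0 .
\]
\item[(ii)] Suppose that $\limsup_{r\to0^+}h(r)/r^{\gamma_p}=+\infty$. Then $\cV(u,x_0)=\gamma_p\in\N$ and $W(0^+)=-\infty$. There are radii $r_k\searrow0$ along which
\[
\frac{u(x_0+r_kx)}{h(r_k)}\to\widetilde u\quad\text{in }C^{1,\alpha}_\loc(\R^n)\text{ for all }\alpha\in(0,1),
\]
and $\widetilde u\not\equiv0$ is a homogeneous harmonic polynomial of degree $\gamma_p$.
\end{itemize}
\end{theorem}

In case (ii), the statement in \cite{SoTo} is that $W(0^+)<0$, possibly $-\infty$. The sharper conclusion $W(0^+)=-\infty$ was known for $p=1$, $\lambda_-=0$ \cite[Proposition 5.1]{MW}.

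Let us compare the proofs. In \cite{SoTo}, the orders below $\gamma_p$ are treated as in \cite[Proposition 2.1]{SoTe}, by applying an expansion lemma from \cite{CF} repeatedly, along a sequence of non-integer exponents increasing to $\gamma_p$. A second run of this iteration, uniform along sequences of solutions, gives an upper semi-continuity property of the vanishing order. Case (ii) is deduced from that property, from energy bounds supplied by $W$, and from the frequency lemma of \cite{We01}. A further lemma excludes $W(0^+)=-\infty$ in case (i), and Theorem \ref{thm:order} is then derived from Theorem \ref{thm:blow} and the non-degeneracy of local minimizers.

Here we rescale $u$ at a maximum point of
\[
r\mapsto\frac{h(r)}{r^b+\delta r^a},\qquad\text{where }a<\cV(u,x_0)\le b\le\gamma_p,
\]
and let $\delta\to0^+$. If $h(r)/r^b$ is unbounded, the limit is a non-trivial entire harmonic function which decays like $|x|^a$ or faster at the origin, and grows at most like $|x|^b$ at infinity. Hence $[a,b]$ contains an integer. This one observation (Lemma \ref{lem:peak}) gives both the integrality of the orders below $\gamma_p$ and the polynomial in case (ii). Apart from textbook facts on Sobolev functions and linear elliptic equations, everything we use is proved below.

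\begin{remark}
Our radii are a version of the P\'olya peaks of value distribution theory \cite{Ed,DS}. Rescaling at an extremal scale and concluding by a Liouville theorem is also a familiar method in regularity theory, see \cite{Si,Se}. The competitor in Proposition \ref{prop:nondeg} is that of \cite[Proposition 3.1]{SoTo}, which goes back to \cite{PW}; we only shorten the comparison. Lemma \ref{lem:weiss} is Weiss's formula \cite{We98}, with the error term estimated as in \cite[Lemma 2.5]{SoTo}, together with an identity used in \cite{MW} for $p=1$. Its application to case (i) follows \cite{MW,SoTo}.

Lemma \ref{lem:peak} does not yield the Taylor expansion with remainder of \cite[Proposition 2.1]{SoTo}, which is not needed for either theorem. We do not revisit the results of \cite{SoTo} on planar homogeneous solutions, on the singular set, or on the existence of degenerate solutions.
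\end{remark}

\subsection*{Structure of the paper}
Section \ref{sec:pre} fixes the notation and records a compactness lemma. Section \ref{sec:nondeg} deals with local minimizers. In Section \ref{sec:blow} we select the radii, and then prove Theorems \ref{thm:order} and \ref{thm:blow} independently of each other.

\section{Preliminaries}\label{sec:pre}

We use the following standard interior estimate. If $v\in H^1(B_{2L})$ and $\Delta v$ is a function with $|\Delta v|\le A(1+|v|)$, then
\begin{equation}\label{elliptic}
\|v\|_{W^{2,s}(B_L)}\le C(n,s,L,A)\big(1+\|v\|_{L^2(B_{2L})}\big)\qquad\text{for all }s\in(1,\infty).
\end{equation}
Indeed, $\Delta v=cv+g$ with $|c|,|g|\le A$. Thus $v$, and hence $\Delta v$, is bounded in $B_{3L/2}$ by a multiple of $1+\|v\|_{L^2(B_{2L})}$ \cite[Theorem 8.17]{GT}, and the Calder\'on--Zygmund estimates apply \cite[Theorems 9.9 and 9.11]{GT}. In particular, solutions of \eqref{eq} belong to $W^{2,s}_\loc\cap C^{1,\alpha}_\loc$ for all $s<\infty$ and $\alpha<1$.

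Given a solution $u$ and a zero $x_0$, we always translate $x_0$ to the origin, fix $R\in(0,1]$ with $\overline{B_R}\subset\Omega$, and write $\gamma=\gamma_p$ and $\cV=\cV(u,0)$. The function $h(r)=\|u(r\,\cdot)\|_{L^2(\pa B_1)}$ is continuous and bounded on $(0,R]$. Since $u$ is of class $C^1$, we have $\cV\in[1,+\infty]$. By definition,
\begin{equation}\label{order}
\lim_{r\to0^+}\frac{h(r)}{r^\beta}=0\quad\text{if }\beta<\cV,\qquad
\limsup_{r\to0^+}\frac{h(r)}{r^\beta}=+\infty\quad\text{if }\beta>\cV .
\end{equation}

For $r\in(0,R]$, and with $\kappa:=(q-p)\gamma>0$, we set
\[
u_r(x):=\frac{u(rx)}{r^\gamma},\qquad
F_r(t):=r^{2-2\gamma}F(r^\gamma t)=\frac{\lambda_+}{p}(t^+)^p+r^\kappa\frac{\lambda_-}{q}(t^-)^q .
\]
Then
\begin{equation}\label{scaled}
-\Delta u_r=f_r(u_r):=\lambda_+(u_r^+)^{p-1}-r^\kappa\lambda_-(u_r^-)^{q-1}\quad\text{in }B_{R/r}.
\end{equation}
In polar coordinates, $\|u_r\|^2_{L^2(B_L)}=r^{-2\gamma}\int_0^Lh(\rho r)^2\rho^{n-1}\de\rho$. Therefore, for $\beta>0$ and as $r\to0^+$,
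\begin{equation}\label{polar}
h(r)=O(r^\beta)\quad\Longrightarrow\quad\|u_r\|_{L^2(B_L)}=O(r^{\beta-\gamma})\quad\text{for every }L>0 .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $r_k\to0^+$ and $m_k\ge r_k^\gamma$, and suppose that $v_k:=u(r_k\,\cdot)/m_k$ is bounded in $L^2_\loc(\R^n)$. Then a subsequence converges in $C^{1,\alpha}_\loc(\R^n)$, for all $\alpha\in(0,1)$, to some $v\in W^{2,2}_\loc(\R^n)$. If $m_k/r_k^\gamma\to+\infty$, then $v$ is harmonic.
\end{lemma}

\begin{proof}
Since $u$ is bounded in $B_R$ and $p<q$, we have $|\Delta u|\le A|u|^{p-1}$ in $B_R$ for some $A>0$ (here $|u|^0=1$). As $\gamma(2-p)=2$, this gives
\[
|\Delta v_k|\le A\,r_k^2\,m_k^{p-2}|v_k|^{p-1}\le A\Big(\frac{r_k^\gamma}{m_k}\Big)^{2-p}(1+|v_k|)\quad\text{in }B_{R/r_k}.
\]
The convergence follows from \eqref{elliptic}, the compact Sobolev embeddings and a diagonal argument. If $m_k/r_k^\gamma\to+\infty$, the same inequality shows that $\Delta v_k\to0$ in $L^2_\loc(\R^n)$.
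\end{proof}

\section{Local minimizers and non-degeneracy}\label{sec:nondeg}

Since $F$ is not differentiable when $p=1$, we include the derivation of the equation.

\begin{lemma}\label{lem:EL}
Every local minimizer is a weak solution of \eqref{eq}.
\end{lemma}

\begin{proof}
Let $\omega\Subset\Omega$ and $\varphi\in C^\infty_c(\omega)$, and put $\ell(\varphi):=\int_\omega(\nabla u\cdot\nabla\varphi-f(u)\varphi)\de x$. By dominated convergence, the right derivative of $t\mapsto J(u+t\varphi,\omega)$ at $0$ equals $\ell(\varphi)$ if $p>1$, and $\ell(\varphi)-\lambda_+\int_{\{u=0\}}\varphi^+\de x$ if $p=1$. This derivative is non-negative, so $\ell(\varphi)\ge0$ in both cases. The same holds for $-\varphi$, whence $\ell(\varphi)=0$.
\end{proof}

\begin{proposition}\label{prop:nondeg}
If $u$ is a local minimizer with $u(0)=0$, then $\liminf_{r\to0^+}\|u_r\|_{L^2(B_1)}>0$. In particular, $u$ is not $\gamma_p$-degenerate at $0$, and $\cV\le\gamma$.
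\end{proposition}

\begin{proof}
Suppose that $u_{r_k}\to0$ in $L^2(B_1)$ for some $r_k\to0^+$, and let $0\le\varphi\in C^\infty_c(B_1)$. The perturbation $r^\gamma\varphi(\cdot/r)$ tends to $0$ in $H^1$ as $r\to0^+$, so it is admissible for small $r$. After scaling and an integration by parts, the minimality of $u$ reads
\[
\int_{B_1}\big(F_r(u_r+\varphi)-F_r(u_r)\big)\de x\le\int_{B_1}\Big(\frac12|\nabla\varphi|^2-u_r\Delta\varphi\Big)\de x .
\]
Since $|F_r(s)-F_r(t)|\le C(1+|s|+|t|)|s-t|$ uniformly in $r\le1$, we can pass to the limit along $r_k$, and find
\[
\frac{\lambda_+}{p}\int_{B_1}\varphi^p\de x\le\frac12\int_{B_1}|\nabla\varphi|^2\de x\qquad\text{for all }0\le\varphi\in C^\infty_c(B_1).
\]
As $p<2$, this fails for a small positive multiple of any such $\varphi\not\equiv0$. This proves the first claim, and with it the non-degeneracy. By \eqref{polar}, it also excludes $h(r)=O(r^\beta)$ for every $\beta>\gamma$, so that $\cV\le\gamma$.
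\end{proof}

\section{Blow-up analysis}\label{sec:blow}

The next lemma is the main step for both theorems. In it, $u$ is any solution of \eqref{eq} with $u(0)=0$.

\begin{lemma}\label{lem:peak}
Let $0<a<b\le\gamma$ satisfy
\[
\lim_{r\to0^+}\frac{h(r)}{r^a}=0,\qquad\limsup_{r\to0^+}\frac{h(r)}{r^b}=+\infty .
\]
Then there are radii $r_k\searrow0$ such that $h(r_k)/r_k^\gamma\to+\infty$,
\begin{equation}\label{peak}
h(\rho r_k)\le\max\{\rho^a,\rho^b\}\,h(r_k)\qquad\text{for }0<\rho\le R/r_k,
\end{equation}
and $v_k:=u(r_k\,\cdot)/h(r_k)$ converges in $C^{1,\alpha}_\loc(\R^n)$, for all $\alpha\in(0,1)$, to a harmonic polynomial $P\not\equiv0$ whose non-zero homogeneous components have degrees in $[a,b]$. In particular, $[a,b]$ contains an integer.
\end{lemma}

\begin{proof}
For $k\ge1$, the function
\[
Q_k(r):=\frac{h(r)}{r^b+r^a/k}
\]
is continuous on $(0,R]$, is not identically zero, and tends to $0$ as $r\to0^+$. Hence it attains a positive maximum at some $r_k\in(0,R]$. For each fixed $r$ we have $Q_k(r_k)\ge Q_k(r)\to h(r)/r^b$, and $h(r)/r^b$ is unbounded. Therefore
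\[
\frac{h(r_k)}{r_k^\gamma}\ge\frac{h(r_k)}{r_k^b}\ge Q_k(r_k)\to+\infty ,
\]
and $r_k\to0$ because $h$ is bounded. The inequality $Q_k(\rho r_k)\le Q_k(r_k)$ gives
\[
\frac{h(\rho r_k)}{h(r_k)}\le\frac{\rho^b\,r_k^b+\rho^a\,r_k^a/k}{r_k^b+r_k^a/k}\le\max\{\rho^a,\rho^b\},
\]
which is \eqref{peak}. The left-hand side equals $\|v_k(\rho\,\cdot)\|_{L^2(\pa B_1)}$, so $v_k$ is bounded in $L^2_\loc(\R^n)$. By Lemma \ref{lem:comp}, along a subsequence with decreasing radii, $v_k$ converges to an entire harmonic function $P$ with
\[
\|P\|_{L^2(\pa B_1)}=1,\qquad\|P(\rho\,\cdot)\|_{L^2(\pa B_1)}\le\max\{\rho^a,\rho^b\}\quad\text{for all }\rho>0 .
\]
Expand $P=\sum_{d\ge0}P_d$ in homogeneous harmonic polynomials, $P_d$ being of degree $d$. These are orthogonal in $L^2(\pa B_1)$, so
\[
\rho^d\,\|P_d\|_{L^2(\pa B_1)}\le\max\{\rho^a,\rho^b\}\qquad\text{for all }\rho>0 .
\]
Letting $\rho\to0^+$ and $\rho\to+\infty$, we see that $P_d\equiv0$ unless $a\le d\le b$.
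\end{proof}

\subsection{Classification of the vanishing orders}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Proposition \ref{prop:nondeg}, $1\le\cV\le\gamma$. Suppose that $\cV<\gamma$. By \eqref{order} and Lemma \ref{lem:peak}, every interval $[a,b]$ with $0<a<\cV<b\le\gamma$ contains an integer. Hence $\cV$ is itself an integer, and $1\le\cV\le\beta_p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:blow}-(i)}

The functional $W$ enters only at this point. In the scaled variables,
\[
W(r)=\int_{B_1}\big(|\nabla u_r|^2-2F_r(u_r)\big)\de x-\gamma\int_{\pa B_1}u_r^2\de\sigma .
\]
We set $z_r:=r\,\pa_ru_r=x\cdot\nabla u_r-\gamma u_r$, so that $z_r=\pa_\nu u_r-\gamma u_r$ on $\pa B_1$.

\begin{lemma}\label{lem:weiss}
For every $r\in(0,R]$,
\begin{equation}\label{identity}
W(r)=\int_{\pa B_1}u_rz_r\de\sigma-\frac{2-p}{p}\lambda_+\int_{B_1}(u_r^+)^p\de x-\frac{2-q}{q}\lambda_-r^\kappa\int_{B_1}(u_r^-)^q\de x .
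\end{equation}
If $\cV\ge\gamma$, then $W(0^+)$ exists in $[-\infty,+\infty)$, and it is finite if and only if
\begin{equation}\label{finite}
\int_0^R\int_{\pa B_1}z_t^2\de\sigma\,\frac{\mathrm dt}{t}<+\infty .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{scaled} by $u_r$ and integrating by parts in $B_1$ gives \eqref{identity}.

Since $u\in W^{2,2}_\loc$, the map $r\mapsto u_r$ is of class $C^1$ with values in $H^1(B_1)$. Moreover, $r\mapsto F_r(u_r(x))$ is locally Lipschitz, uniformly in $x\in B_1$, and obeys the chain rule for a.e.\ $r$. (For $p=1$, recall that $(g^+)'=g'\chi_{\{g>0\}}$ a.e.\ when $g\in C^1$.) Thus $W$ is locally Lipschitz on $(0,R]$ and, for a.e.\ $r$,
\begin{align*}
rW'(r)&=2\int_{B_1}\big(\nabla u_r\cdot\nabla z_r-f_r(u_r)z_r\big)\de x-2\gamma\int_{\pa B_1}u_rz_r\de\sigma-e(r)\\
&=2\int_{\pa B_1}z_r^2\de\sigma-e(r),
\qquad\text{where }e(r):=\frac{2\kappa\lambda_-}{q}\,r^\kappa\int_{B_1}(u_r^-)^q\de x .
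\end{align*}
The second equality is \eqref{scaled} tested with $z_r$. If $\cV\ge\gamma$, we may use \eqref{polar} with $\beta=\gamma-\kappa/(2q)\in(0,\gamma)$, and H\"older's inequality gives $e(r)=O(r^{\kappa/2})$. Hence the last integral in
\[
W(r)=W(R)-2\int_r^R\int_{\pa B_1}z_t^2\de\sigma\,\frac{\mathrm dt}{t}+\int_r^Re(t)\,\frac{\mathrm dt}{t}
\]
has a finite limit as $r\to0^+$, and the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blow}-(i)]
Here $h(r)=O(r^\gamma)$. By \eqref{polar} and Lemma \ref{lem:comp} with $m_k=r_k^\gamma$, every sequence of radii tending to $0$ has a subsequence $r_k\searrow0$ such that $u_{r_k}\to\bar u$ in $C^{1,\alpha}_\loc(\R^n)$ for all $\alpha\in(0,1)$, with $\bar u\in W^{2,2}_\loc(\R^n)$. In particular $W(r_k)$ is bounded, so $W(0^+)$ is finite and \eqref{finite} holds.

On the open set $\{\bar u\ne0\}$ we can pass to the limit in \eqref{scaled} and obtain \eqref{eq1}. On $\{\bar u=0\}$ both sides of \eqref{eq1} vanish a.e., because $\bar u\in W^{2,2}_\loc$. Thus $\bar u$ solves \eqref{eq1} in $\R^n$, also when $p=1$.

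Next, $z_r(\rho\theta)=\rho^\gamma z_{\rho r}(\theta)$ for $\theta\in\pa B_1$. By \eqref{finite}, for every $L>0$,
\[
\int_{B_L}\frac{z_{r_k}^2}{|x|^{n+2\gamma}}\de x=\int_0^{Lr_k}\int_{\pa B_1}z_t^2\de\sigma\,\frac{\mathrm dt}{t}\to0 .
\]
Hence $x\cdot\nabla\bar u-\gamma\bar u=\lim_kz_{r_k}\equiv0$, that is, $\bar u$ is $\gamma$-homogeneous. Passing to the limit in \eqref{identity}, we now obtain
\[
W(0^+)=-\frac{2-p}{p}\lambda_+\int_{B_1}(\bar u^+)^p\de x .
\]
If $\bar u\equiv0$, then $W(0^+)=0$. Conversely, if $W(0^+)\ge0$, then $\bar u\le0$ in $B_1$, and in $\R^n$ by homogeneity. Then $\bar u$ is harmonic and attains its maximum $0$ at the origin, so $\bar u\equiv0$.

Since $W(0^+)$ does not depend on the sequence, one limit $\bar u$ vanishes identically if and only if all of them do. Finally, $\sup_{B_1}|u_r|=r^{-\gamma}\sup_{B_r}|u|$, so $u$ is $\gamma_p$-degenerate at $0$ exactly when some limit vanishes in $B_1$, or equivalently in $\R^n$.
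\end{proof}

\subsection{Proof of Theorem \ref{thm:blow}-(ii)}

In this case the radii of Lemma \ref{lem:peak} provide both the polynomial and the value of $W(0^+)$.

\begin{proof}[Proof of Theorem \ref{thm:blow}-(ii)]
Since $h(r)/r^\gamma$ is unbounded, \eqref{order} gives $\cV\le\gamma$, and so $\cV=\gamma$. We apply Lemma \ref{lem:peak} with $b=\gamma$ and any $a\in(\beta_p,\gamma)$. There is no integer in $[a,\gamma)$. Hence $\gamma\in\N$, and the limit $\widetilde u:=P$ of $v_k=u(r_k\,\cdot)/h(r_k)$ is a non-trivial homogeneous harmonic polynomial of degree $\gamma$.

By \eqref{peak} with $\rho\ge1$, the function $r\mapsto r^{-2\gamma}h(r)^2=\int_{\pa B_1}u_r^2\de\sigma$ attains its maximum over $[r_k,R]$ at $r_k$. For large $k$ its derivative there is therefore non-positive, that is, $\int_{\pa B_1}u_{r_k}z_{r_k}\de\sigma\le0$. Then \eqref{identity} yields
\[
W(r_k)\le-\frac{2-p}{p}\lambda_+\Big(\frac{h(r_k)}{r_k^\gamma}\Big)^p\int_{B_1}(v_k^+)^p\de x .
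\]
The integral tends to $\int_{B_1}(P^+)^p\de x$, which is positive because $P\not\equiv0$ has mean value $P(0)=0$ on $B_1$. As $h(r_k)/r_k^\gamma\to+\infty$, we get $W(r_k)\to-\infty$. The limit $W(0^+)$ exists by Lemma \ref{lem:weiss}, so it equals $-\infty$.
\end{proof}

\end{document}
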